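# Annihilation-to-Nothing in the Schwarzschild Interior: Ordering Independence and a Minimal-Length No-Go Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the annihilation-to-nothing scenario for the Schwarzschild interior, in Ashtekar–Barbero variables, depends on factor ordering and on a generalized uncertainty principle (GUP). Kanai recently concluded from plots of Gaussian packets that the scenario needs one particular ordering and is suppressed by the GUP. We show that without the GUP every ordering in his family is equivalent to the metric Wheeler–DeWitt equation, so the scenario occurs for all of them.

We then prove two no-go theorems for polynomial deformations of any degree and strength, and for every ordering $a>-1/2$. No nonzero state has the reflection symmetry of two annihilating branches. No nonzero state vanishes on even an arc of an annihilation slice, if its profile is analytic on a punctured neighborhood of zero surface gravity, as it is for Gaussian packets. For the quadratic GUP we also obtain the power-law tail of the wave function, and prove for $a>1/6$ that the node between the branches survives weak deformations.

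## I. Introduction

General relativity predicts that gravitational collapse ends in a singularity [1], and a quantum theory of gravity should say what replaces it. DeWitt proposed that the wave function vanishes on singular geometries [2]. Conditions of this kind can be tested in the Schwarzschild interior, where the Wheeler–DeWitt (WDW) equation has only two variables.

Bouhmadi-López, Brahma, Chen, Chen and Yeom found wave packets in this model that vanish between the horizon and the singularity [3,4]. They interpreted the zero as the annihilation of two classical branches with opposite arrows of time. The proposal has since been examined with higher-curvature terms, in Hořava–Lifshitz gravity and in asymptotically safe gravity [5], and has been related to third quantization [6].

The work closest to ours is that of Kanai [7]. It uses the Ashtekar–Barbero description of the interior [8], with the ordering parameter $a$ and the GUP quantization of Refs. [9,10]. Its first conclusion is that annihilation occurs only at $a=5/6$. Its second is that the GUP suppresses annihilation. The evidence for the latter consists of plots on one slice, for one packet shape, three orderings and one choice of deformation parameters. This leaves open whether another state, slice or deformation could restore the effect.

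This paper has two aims. The first is to settle the role of the ordering. We show that changing $a$ only multiplies the solutions by a power of the area. The packets of Ref. [7] are translated and reweighted copies of a single packet, so the first conclusion above does not hold (Theorem 1).

The second aim is to prove the suppression and find its limits. A polynomial GUP forbids symmetric annihilation for all states (Theorem 2). It also forbids vanishing on a slice for a class of states that contains the packets of Ref. [7] (Theorem 3, our main result). The weakest signature of annihilation, a node, survives small deformations (Theorem 4).

Three ideas are borrowed. The link between minimal uncertainty and band-limited functions is due to Kempf [11]. Testing a source at a corner with complex exponentials comes from scattering theory [12]. Reducing integrals over curves to Abel equations is standard in integral geometry [13].

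Section II defines the annihilation conditions. Section III treats the undeformed theory, Sec. IV treats the GUP, and Sec. V discusses the results. We set $\hbar$ and the speed of light to one.

## II. Minisuperspace Wave Packets and the Annihilation Conditions

### A. The metric equation

Let $e^X$ be the radial scale factor and $r_se^{Y-X}$ the areal radius. The WDW equation in metric variables is [3]

$$
(\partial_X^2-\partial_Y^2+z^2)\Theta=0,\qquad z=2\gamma' e^Y, \tag{1}
$$

where $\gamma'>0$ is a constant. Its wave packets are

$$
\Theta_f(X,Y)=\int_{-\infty}^{\infty} f(k)\,e^{-ikX}K_{ik}(z)\,dk . \tag{2}
$$

The Gaussian packet $\Theta_G$ of Ref. [3] has

$$
f(k)=\frac{2C\,e^{-\sigma^2k^2/2}}{\gamma'^{\,ik}\,\Gamma(-ik)} . \tag{3}
$$

### B. Three forms of annihilation

The literature uses the word annihilation for three different properties.

- **(A) Symmetric annihilation.** The function $\Theta$ is odd under $X\to2X_0-X$.
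- **(B) A vanishing slice.** The wave function vanishes on a slice $X=X_0$.
- **(C) A node.** The wave function is real and changes sign between the two branches.

Reference [7] tests the symmetry of the packet and its value on $X=0$, which correspond to (A) and (B). Reference [4] asks only for some hypersurface of zeros, which (C) provides.

All three hold for $f=ik\,e^{-k^2/2}$. Inserting $K_{ik}(z)=\frac12\int_{-\infty}^\infty e^{-z\cosh t+ikt}dt$ into Eq. (2) gives

$$
\Theta_{\rm odd}=\sqrt{\frac{\pi}{2}}\int_0^\infty t\,e^{-t^2/2}\left[e^{-z\cosh(X-t)}-e^{-z\cosh(X+t)}\right]dt . \tag{4}
$$

This function is odd in $X$ and strictly positive for $X>0$.

## III. Ashtekar–Barbero Formulation and Factor Ordering

### A. The constraint in the triad representation

The reduced phase space has connection components $b,c$ and triad components $p_b,p_c$. Put $p=p_b/(G\gamma)$ and $q=p_c/(2G\gamma)$, where $\gamma$ is the Barbero–Immirzi parameter, so that $[b,p]=[c,q]=i$. The constraint with ordering parameter $a$ is [7,10]

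$$
\left[(b^2+\gamma^2)^{1-a}\,\partial_b\,(b^2+\gamma^2)^a+4b\,c^{1-a}\,\partial_c\,c^a\right]\psi=0 . \tag{5}
$$

The geometry is read from $\Psi(p,q)=\iint e^{-ipb-iqc}\psi\,db\,dc$. As in Ref. [7], we use

$$
p=r_se^Y,\qquad q=r_s^2e^{2Y-2X},\qquad \gamma'=\gamma r_s/2 . \tag{6}
$$

Constant rescalings of $p$ and $q$ only translate $X$ and $Y$. We have $z=\gamma p$, and the slice $X=X_0$ is the parabola $q=\lambda p^2$ with $\lambda=e^{-2X_0}$.

Expanding Eq. (5) gives $(b^2+\gamma^2)\psi_b+4bc\,\psi_c+6ab\,\psi=0$. Its Fourier transform is

$$
p\Psi_{pp}+4q\Psi_{pq}+6(1-a)\Psi_p-\gamma^2p\Psi=0 .
$$

With $D_p=p\partial_p$, $D_q=q\partial_q$ and $\nu=3a-\frac52$, multiplication by $p$ turns this into

$$
D_p\,(D_p+4D_q-2\nu)\Psi=\gamma^2p^2\Psi . \tag{7}
$$

The substitution $\Psi=q^{\nu/2}\Theta$ removes $\nu$. Since $D_p=\partial_Y+\partial_X$ and $D_p+4D_q=\partial_Y-\partial_X$, the resulting equation is exactly Eq. (1). For $a\ne5/6$, condition (A) is understood to apply to $\Theta=q^{-\nu/2}\Psi$, the function whose Klein–Gordon current is conserved.

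### B. Gaussian packets for arbitrary ordering

The packet used in Ref. [7] for ordering $a$ is

$$
\Psi_a=\int_{-\infty}^\infty\frac{2C\,e^{-\sigma^2k^2/2}}{\gamma'^{\,ik-\nu}\,\Gamma(\nu-ik)}\,e^{-ikX}e^{\nu Y}K_{\nu-ik}(z)\,dk . \tag{8}
$$

The integrand is entire in $k$. It has Gaussian decay in horizontal strips, because $|K_\mu(z)|\le K_{{\rm Re}\,\mu}(z)$ and $1/\Gamma$ grows at most exponentially there. We may therefore shift the contour to $k=k'-i\nu$ with $k'$ real. Then $\nu-ik=-ik'$, and

$$
e^{-\sigma^2k^2/2}e^{-ikX}=e^{\sigma^2\nu^2/2}\,e^{-\nu X}\,e^{-\sigma^2k'^2/2}\,e^{-ik'(X-\sigma^2\nu)} .
$$

Comparison with Eq. (3) proves the following.

**Theorem 1.** *For every real $a$, the map $\Theta\mapsto q^{\nu/2}\Theta$ is a bijection from solutions of Eq. (1) to solutions of Eq. (7) on $p,q>0$. Hence (A), (B) and (C) are realized for every ordering. Moreover,*

$$
\Psi_a(X,Y)=e^{\sigma^2\nu^2/2}\,e^{\nu(Y-X)}\,\Theta_G(X-\sigma^2\nu,\,Y). \tag{9}
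$$

The zero set of $\Psi_a$ is thus that of $\Theta_G$, translated by $\sigma^2\nu$. For the cases plotted in Ref. [7], with $\sigma=1$, the translation is $1/2$ at $a=1$ and $7/2$ at $a=2$. The factor $e^{\nu(Y-X)}$ also damps the branch near the singularity. These two effects account for the asymmetry reported at $a=1$ and the missing annihilation reported at $a=2$.

## IV. Annihilation under the Generalized Uncertainty Principle

### A. Deformed algebra and general solution

We take

$$
[b,p]=iF_b(b),\qquad [c,q]=iF_c(c),
$$

where $F_b,F_c$ are positive even polynomials of degrees $n_b,n_c\ge2$ with $F_b(0)=F_c(0)=1$. The quadratic GUP of Refs. [7,10] is $F_b=1+\beta_bb^2$, $F_c=1+\beta_cc^2$.

The variables $x=\int_0^b db'/F_b$ and $y=\int_0^c dc'/F_c$ are conjugate to $p$ and $q$. They fill a finite rectangle $|x|<L_b$, $|y|<L_c$. The deformed constraint is Eq. (5) with $\partial_b\to\partial_x$ and $\partial_c\to\partial_y$. Following Refs. [7,10], the triad wave function is

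$$
\Psi(p,q)=\iint e^{-ipx-iqy}\,\psi(x,y)\,dx\,dy . \tag{10}
$$

A *state* will mean an integrable function on the rectangle that solves the constraint weakly for $y\neq0$. This includes all square-integrable solutions. For every state, $\Psi$ is entire in $(p,q)$. We assume $a>-1/2$, which covers all orderings considered in Ref. [7].

Define an odd function $u(y)$ and an even function $w(x)$ by

$$
\frac{u'}{u}=\frac1c,\quad u'(0)=1,\qquad\quad \frac{w'}{w}=\frac{4b}{b^2+\gamma^2},\quad w(0)=1 .
$$

Both are real-analytic. The function $u$ increases to a finite limit $u_m$ as $y\to L_c$. The function $w$ increases with $|x|$ to a finite limit $W>1$.

The constraint says that $(b^2+\gamma^2)^a|c|^a\psi$ is constant along the vector field $(b^2+\gamma^2)\partial_x+4bc\,\partial_y$. The flow lines are the level curves of $I=u(y)/w(x)$, and these curves are connected. Every state therefore has the form

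$$
\psi=\rho_b(x)\,\rho_c(y)\,\phi(I),\qquad \rho_b=(Bw)^{-a},\quad \rho_c=(u/c)^a,\quad B=1+\frac{b^2}{\gamma^2}, \tag{11}
$$

with $\phi$ locally integrable on $0<|I|<u_m$. We call $\phi$ the *profile*. The label $I$ is the value of $u$ at the horizon $b=0$. In the undeformed classical theory, $|I|$ is $\gamma$ times the surface gravity.

Two symmetries will be used. Every state is even in $x$. Also, $\overline{\psi(x,-y)}$ is a state with profile $\overline{\phi(-I)}$, and its transform is $\overline{\Psi(p,q)}$ for real $p,q$.

The packets of Ref. [7] superpose the separated solutions $\phi=I^{-1-ik/2}$ with a smooth amplitude of Gaussian decay. For each sign of $I$, the function $I\phi(I)$ is then a Fourier integral in $\ln|I|$. Such a profile is integrable, and it is analytic for $I\ne0$.

### B. Reflection symmetry

Suppose that, for some real $\mu$, the density $q^{-\mu}|\Psi|^2$ is invariant under $X\to2X_0-X$. At fixed $p>0$ the reflection acts as $q\to Q/q$, where $Q=\lambda^2p^4$. The entire function $P(q)=\Psi(p,q)\overline{\Psi(p,\bar q)}$ then obeys

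$$
P(q)=Q^{-\mu}q^{2\mu}P(Q/q)
$$

for $q>0$, and hence on the plane cut along the negative axis.

It follows that $|P(q)|\le C|q|^{2\mu}$ for $|q|\ge1$, so $P$ is a polynomial. By the Riemann–Lebesgue lemma, $P(q)\to0$ as $q\to+\infty$. Thus $P=0$ for every $p>0$, and $\Psi=0$.

**Theorem 2.** *No nonzero state has a density $q^{-\mu}|\Psi|^2$ that is symmetric about a slice $X=X_0$, for any real $\mu$. In particular, (A) is impossible.*

This obstruction uses only the finite range of $y$. Excluding (B) requires the dynamics, since many band-limited functions vanish on a parabola.

### C. Vanishing slices: the corner contribution

In this subsection and the next, suppose that $\Psi$ vanishes on an arc of $q=\lambda p^2$. By analyticity,

$$
\Psi(p,\lambda p^2)=0\qquad\text{for all } p\in\mathbb C . \tag{12}
$$

We first examine the flow line that ends at the corner $(L_b,L_c)$. Its label is $I_c=u_m/W$, which lies inside $(0,u_m)$. We show that Eq. (12) is incompatible with a behavior

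$$
\phi(I)=\phi_j\,[\ln(I/I_c)]^j\,(1+o(1))\quad (I\to I_c),\qquad \phi_j\ne0, \tag{13}
$$

for any integer $j\ge0$.

Put $s=L_b-x$ and $t=L_c-y$. Near the corner, $b$ is asymptotic to a multiple of $s^{-1/(n_b-1)}$, and $c$ to a multiple of $t^{-1/(n_c-1)}$. The definitions then give

$$
\rho_b\sim r_b\,s^{\alpha_b},\qquad \rho_c\sim r_c\,t^{\alpha_c},\qquad
\ln\frac{W}{w}\sim A_b\,s^{m_b},\qquad \ln\frac{u_m}{u}\sim A_c\,t^{m_c},
$$

with positive constants $r_b,r_c,A_b,A_c$ and exponents

$$
\alpha_b=\frac{2a}{n_b-1},\quad \alpha_c=\frac{a}{n_c-1},\quad m_b=\frac{n_b}{n_b-1},\quad m_c=\frac{n_c}{n_c-1}.
$$

We have $\alpha_b,\alpha_c>-1$ and $m_b\le2<2m_c$. Also $\ln(I/I_c)=\ln(W/w)-\ln(u_m/u)$.

Take $p=e^{i\pi/4}\Lambda$ with $\Lambda>0$, and write $\zeta=e^{-i\pi/4}$. Equation (12) becomes

$$
\iint e^{-\zeta\Lambda s-\lambda\Lambda^2t}\,\psi\,ds\,dt=0 . \tag{14}
$$

Since $\psi$ is integrable, the region outside a small square $s,t<\delta$ contributes $O(e^{-\delta\Lambda/\sqrt2})$ as $\Lambda\to\infty$.

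Inside the square, set $s=S/\Lambda$ and $t=T/\Lambda^2$. Because $m_b<2m_c$, the quantity $\Lambda^{m_b}\ln(I/I_c)$ tends to $A_bS^{m_b}$. For $\Lambda\geq1$ it is bounded in modulus by a constant times $S^{m_b}+T^{m_c}$.

Multiply Eq. (14) by $\Lambda^{\alpha_b+2\alpha_c+jm_b+3}$. By dominated convergence, the left side tends to

$$
r_br_c\,\phi_jA_b^{\,j}\;\frac{\Gamma(\alpha_b+jm_b+1)}{\zeta^{\alpha_b+jm_b+1}}\;\frac{\Gamma(\alpha_c+1)}{\lambda^{\alpha_c+1}}\ne0 .
$$

This contradicts Eq. (14). A function that is analytic at $I_c$ either satisfies Eq. (13) or vanishes near $I_c$. We have therefore proved:

**Lemma 1.** *Assume Eq. (12). If $\phi$ is continuous at $I_c$, then $\phi(I_c)=0$. If $\phi$ is analytic on $(0,u_m)$, then it vanishes there identically.*

### D. Vanishing slices: propagation of analyticity

We now show that Eq. (12) carries analyticity from small $I$ to the whole interval. Suppose that $\phi$ is analytic on $(0,I_1)$, where $0<I_1<u_m$. We prove that it is analytic across $I_1$.

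*Step 1: a local form of the condition.* Since $\psi$ is even in $x$, Eq. (12) says that

$$
\iint\cos\!\big(x\sqrt{q/\lambda}\big)\,e^{-iqy}\,\psi\,dx\,dy=0\qquad\text{for all } q. \tag{15}
$$

There is a nonnegative, compactly supported smooth function of unit integral whose Fourier transform is $O(e^{-\epsilon|q|^{2/3}})$. It is the Gevrey cutoff of order $3/2$ given by Theorem 1.3.5 of Ref. [14]. Let $h(y)=\int\tilde h(q)e^{-iqy}dq$ be any translate of a dilate of this function.

Integrate Eq. (15) against $\tilde h$ and expand the cosine. The moduli of the terms in that expansion sum to at most $e^{L_b\sqrt{|q|/\lambda}}$, so all interchanges are allowed. We obtain

$$
\sum_{n\ge0}\frac{(-i/\lambda)^n}{(2n)!}\int M_n(y)\,h^{(n)}(y)\,dy=0,\qquad M_n(y)=\int x^{2n}\psi(x,y)\,dx . \tag{16}
$$

The functions $h$ form an approximate identity at every point. Consequently,

$$
\sum_{n\ge0}\frac{(i/\lambda)^n}{(2n)!}\,\partial_y^nM_n=0 \tag{17}
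$$

on any interval where the terms are locally integrable and the series converges in $L^1_{\rm loc}$.

*Step 2: coordinates near the lowest point of a flow line.* Label a flow line by the height $\eta$ at which it crosses $x=0$, so that $I=u(\eta)$. Write $\varphi(\eta)=\phi(u(\eta))$ and $y_1=u^{-1}(I_1)$.

The function $w=1+2x^2/\gamma^2+\cdots$ is analytic in $x^2$. Thus the equation $w(x)=u(y)/u(\eta)$ has the local solution

$$
x^2=Z(\eta,y)=(y-\eta)\,\vartheta(\eta,y),\qquad \vartheta(\eta,\eta)=\frac{\gamma^2}{2c(\eta)} .
$$

Both $\vartheta$ and

$$
\kappa(\eta,y)=-\,\partial_\eta Z\;\vartheta^{-1/2}\,\rho_b(\sqrt Z)\,\rho_c(y)
$$

are holomorphic and nonzero near $(y_1,y_1)$. Choose $r$ so small that they are holomorphic, bounded and nonzero for $|\eta-y_1|,|y-y_1|<2r$, and that $|Z|<L_b^2$ there.

Let $\Delta$ be the disc of radius $r$ about $y_1$. Put $y_0=y_1-r/2$ and $J=(y_0,\,y_1+r/2)$. For $y\in J$, split $M_n=M_n^{\rm in}+M_n^{\rm out}$ at $|x|=\xi(y)$, where $\xi(y)=\sqrt{Z(y_0,y)}$.

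*Step 3: the outer part is analytic.* Fix $y_*\in J$. For $\xi(y_*)\le x<L_b$, the argument $u(y_*)/w(x)$ lies in $[u(y_*)/W,\,u(y_0)]$. This is a compact subset of $(0,I_1)$, so $\phi$ is holomorphic on a complex neighborhood of it.

Hence $\psi/\rho_b$ is holomorphic and bounded for $y$ in a small disc about $y_*$, uniformly in these $x$. The factor $\rho_b$ is integrable. The remaining integral, from $\xi(y)$ to $\xi(y_*)$, runs along a short complex segment on which the integrand is jointly holomorphic.

Thus $M_n^{\rm out}$ is holomorphic and bounded by $C^{n+1}$ on a disc that does not depend on $n$. Cauchy's estimate gives $|\partial_y^nM_n^{\rm out}|\le C_1^{n+1}n!$ on a smaller disc. The outer contribution to Eq. (17) therefore converges locally uniformly to an analytic function on $J$, which we call $-A(y)$.

*Step 4: the inner part is an Abel integral.* Changing variables from $x$ to $\eta$ gives

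$$
M_n^{\rm in}(y)=\int_{y_0}^y\varphi(\eta)\,(y-\eta)^{n-1/2}\,\kappa\,\vartheta^n\,d\eta .
$$

The kernel can be differentiated $n$ times in the sense of distributions without producing boundary terms. Its $n$th derivative is $(y-\eta)^{-1/2}k_n(\eta,y)$, where

$$
k_n=\sum_{l=0}^n\binom nl\frac{\Gamma(n+\frac12)}{\Gamma(l+\frac12)}\,(y-\eta)^l\,\partial_y^l(\kappa\vartheta^n).
$$

On $\Delta\times\Delta$ we have $|y-\eta|\le2r$ and $|\partial_y^l(\kappa\vartheta^n)|\le l!\,r^{-l}C^{n+1}$. Since $\Gamma(n+\frac12)/\Gamma(l+\frac12)\le n!/l!$, it follows that $|k_n|\le3^nC^{n+1}n!$. The series

$$
\mathcal K(\eta,y)=\sum_{n\ge0}\frac{(i/\lambda)^n}{(2n)!}\,k_n(\eta,y)
$$

therefore converges uniformly to a holomorphic function on $\Delta\times\Delta$.

On the diagonal only $l=0$ contributes. Using $\Gamma(n+\frac12)/\Gamma(\frac12)=(2n)!/(4^nn!)$, we find

$$
\mathcal K(\eta,\eta)=\kappa(\eta,\eta)\,\exp\!\left(\frac{i\,\vartheta(\eta,\eta)}{4\lambda}\right)\ne0 . \tag{18}
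$$

These bounds justify Eq. (17) on $J$. It reads

$$
\int_{y_0}^y\frac{\mathcal K(\eta,y)}{\sqrt{y-\eta}}\,\varphi(\eta)\,d\eta=A(y) \tag{19}
$$

almost everywhere. The left side is integrable on $J$, so $A$ is too.

*Step 5: inversion.* Apply the Abel operator $g\mapsto\int_{y_0}^y(y-y')^{-1/2}g(y')\,dy'$ to Eq. (19).

The right side remains analytic on $J$. To see this near a given point, split the integral at a slightly smaller point $y_2$. The part below $y_2$ is analytic. The part above it equals $\sqrt{y-y_2}\int_0^1(1-v)^{-1/2}A(y_2+v(y-y_2))\,dv$, which is also analytic.

The left side becomes $\int_{y_0}^yH(\eta,y)\varphi(\eta)\,d\eta$, with

$$
H(\eta,y)=\int_0^1\frac{\mathcal K(\eta,\eta+v(y-\eta))}{\sqrt{v(1-v)}}\,dv .
$$

This kernel is holomorphic on $\Delta\times\Delta$, and $H(y,y)=\pi\mathcal K(y,y)\ne0$ by Eq. (18). Differentiating and dividing by $H(y,y)$ gives

$$
\varphi(y)=A_1(y)+\int_{y_0}^yH_1(\eta,y)\,\varphi(\eta)\,d\eta ,
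$$

where $A_1$ is analytic on $J$ and $H_1$ is holomorphic on $\Delta\times\Delta$.

Choose a small disc about $y_1$ on whose closure $A_1$ is holomorphic, and a real point $y_3<y_1$ in it. Absorb the integral over $(y_0,y_3)$ into $A_1$, which stays holomorphic. Picard iteration along straight segments from $y_3$ now gives a holomorphic solution on the disc. A Volterra equation of the second kind with bounded kernel has only one integrable solution. So this solution equals $\varphi$, and $\phi$ is analytic across $I_1$.

If $\phi$ is analytic on some interval $(0,\epsilon)$, the maximal such interval must therefore be $(0,u_m)$. Lemma 1 then gives $\phi=0$ for $I>0$. The same argument applied to $\overline{\psi(x,-y)}$ covers $I<0$. This proves our main result.

**Theorem 3.** *Let $F_b,F_c$ be any deformations as in Sec. IV A, and let $a>-1/2$. Let $\psi$ be a state whose profile is real-analytic on $0<|I|<\epsilon$ for some $\epsilon>0$. If $\Psi$ vanishes on an arc of any slice $X=X_0$, then $\psi=0$.*

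No regularity is assumed at $I=0$ or for $|I|\ge\epsilon$. The theorem covers the Gaussian packets of Ref. [7], for all widths and all $\beta_b,\beta_c>0$. It also covers every state, however irregular, whose profile vanishes near $I=0$. Independently of this hypothesis, Lemma 1 excludes (B) whenever $\phi$ is continuous and nonzero at $I_c$ or at $-I_c$.

### E. The wave function at large triads

From now on we take the quadratic GUP. Then $L_b=\pi/(2\sqrt{\beta_b})$ and $L_c=\pi/(2\sqrt{\beta_c})$, and

$$
u=\frac{\sin(\sqrt{\beta_c}\,y)}{\sqrt{\beta_c}},\qquad \rho_c=\cos^a(\sqrt{\beta_c}\,y),\qquad
w=\left(\frac{B}{1+\beta_bb^2}\right)^{2/(1-\beta_b\gamma^2)} . \tag{20}
$$

At $\beta_b\gamma^2=1$, the last expression is understood as a limit.

Suppose that $\phi$ is smooth on $[-u_m,u_m]$. Then $\psi$ equals $\cos^{2a}(\sqrt{\beta_b}x)\cos^a(\sqrt{\beta_c}y)$ times a function that is smooth on the closed rectangle. At the edges, $\rho_b\sim W^{-a}(\gamma\beta_bs)^{2a}$ and $\rho_c\sim(\sqrt{\beta_c}\,t)^a$.

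We use Erdélyi's lemma [15]. For $\alpha>-1$ and smooth $g$ of compact support,

$$
\int_0^\infty s^\alpha g(s)e^{ips}ds=\Gamma(\alpha+1)\,e^{i\pi(\alpha+1)/2}g(0)\,p^{-\alpha-1}+O(p^{-\alpha-2}),
$$

with the error controlled by finitely many derivatives of $g$. Apply it to Eq. (10), first in $y$ and then in $x$. The first remainder obeys the same bound after differentiating the smooth factor in $x$, so the second application is legitimate. As $p,q\to+\infty$,

$$
\Psi=\frac{\mathcal A}{p^{2a+1}q^{a+1}}\Big\{\sin(pL_b-\pi a)\left[\phi(I_c)e^{-i\chi}+\phi(-I_c)e^{i\chi}\right]+O\big(p^{-1}+q^{-1}\big)\Big\}, \tag{21}
$$

where

$$
\chi=qL_c-\frac{\pi(a+1)}2,\qquad
\mathcal A=2\,\Gamma(2a+1)\,\Gamma(a+1)\left(\frac{\gamma^2\beta_b^2\sqrt{\beta_c}}{W}\right)^{a}.
$$

On each slice, the wave function thus oscillates with envelope $p^{-4a-3}$, unless $\phi(I_c)=\phi(-I_c)=0$. The undeformed packet (2) is bounded by $\|f\|_1K_0(\gamma p)$ and decays exponentially. Far into the classically forbidden region, the minimal length therefore enhances the wave function.

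### F. Persistence of the node

Let $a>1/6$, so that $\nu>-2$. Let $f\neq0$ be entire, with Gaussian decay in horizontal strips. This includes $\Theta_{\rm odd}$ and, by Eq. (9), the packets (8). We first find the profile of $q^{\nu/2}\Theta_f$, and then deform the theory with this profile fixed. Up to the normalization of the modes, this is the prescription of keeping the mode amplitudes fixed.

Without deformation, $u=c$ and $w=B^2$. Integrating first over $c$ gives

$$
\Psi_0(p,q)=\int e^{-ipb}\,B^{2-3a}\,\hat\phi(qB^2)\,db,\qquad \hat\phi(\omega)=\int e^{-i\omega I}\phi(I)\,dI . \tag{22}
$$

Choose $\hat\phi(\omega)=0$ for $\omega<0$ and, for $\omega>0$,

$$
\hat\phi(\omega)=\frac1{2\sqrt\pi\,\gamma}\int f(k)\,\Gamma\!\left(\tfrac12-ik\right)\left(\frac\gamma2\right)^{ik}\omega^{(\nu+ik)/2}\,dk . \tag{23}
$$

The contour can be moved upward freely. Moving it to ${\rm Im}\,k>0$ allows us to use Basset's integral,

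$$
\int e^{-ipb}B^{-\mu-1/2}\,db=\frac{2\sqrt\pi\,\gamma}{\Gamma(\mu+\frac12)}\left(\frac{\gamma p}2\right)^{\mu}K_\mu(\gamma p),\qquad {\rm Re}\,\mu>0,
$$

with $\mu=-ik$. Moving the contour back gives $\Psi_0=q^{\nu/2}\Theta_f$, as required.

Equation (23) shows that $\hat\phi=O(\omega^{\nu/2})$ at zero. Raising the contour shows that $\hat\phi$ decreases faster than any power at infinity. Hence $\phi$ is smooth and bounded.

Inverting the Fourier transform replaces $\omega^{(\nu+ik)/2}$ in Eq. (23) by

$$
\frac1{2\pi}\,\Gamma\!\left(1+\frac{\nu+ik}2\right)(-iI)^{-1-(\nu+ik)/2}.
$$

Thus $\phi$ is analytic for $I\ne0$, with $\phi=O(|I|^{-1-\nu/2})$ and $\phi'=O(|I|^{-2-\nu/2})$ at infinity. In particular, $\phi\to0$ at infinity and $\phi'\in L^1$.

If $f(-k)=\overline{f(k)}$, then $\hat\phi$ is real and $\phi(-I)=\overline{\phi(I)}$. By the conjugation symmetry of Sec. IV A, the deformed wave function is then real.

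Let $\Psi_\beta$ be the deformed wave function with this profile. It can be written as

$$
\Psi_\beta=\int\frac{\rho_b\,e^{-ipx(b)}}{1+\beta_bb^2}\,R_\beta(b,q)\,db,\qquad
R_\beta=\frac1{iq}\int e^{-iqy}\left[\rho_c\,d\phi(u/w)+\phi(u/w)\,d\rho_c\right].
$$

Here we integrated by parts in $y$, using $\rho_c(\pm L_c)=0$. Since $0\le\rho_c\le1$ and $\rho_c$ has total variation $2$,

$$
|R_\beta|\le\frac{\|\phi'\|_1+2\|\phi\|_\infty}{q}.
$$

Fix $b$ and let $\beta_b,\beta_c\to0$, so that $x\to b$ and $w\to B^2$. In the first term of $R_\beta$, change variables to $I=u/w$. Dominated convergence gives the limit $B^2\hat\phi(qB^2)$. The second term tends to zero, because the variation of $\rho_c$ on any bounded range of $u$ tends to zero and $\phi$ is small outside a large enough range.

For $\beta_b\gamma^2<1$, Eq. (20) gives $w\ge[B/(1+\beta_bb^2)]^2$, and $1\le1+\beta_bb^2\le B$. Therefore

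$$
\frac{\rho_b}{1+\beta_bb^2}\le B^{-3a}(1+\beta_bb^2)^{2a-1}\le B^{-\min(3a,\,a+1)} .
$$

The right side is integrable in $b$ because $a>1/6$. Dominated convergence now gives $\Psi_\beta\to\Psi_0$. The same argument works along any sequence $(p_n,q_n)$ converging in the open quadrant, so the convergence is locally uniform.

**Theorem 4.** *For the quadratic GUP, $a>1/6$ and $f$ as above, $\Psi_\beta\to q^{\nu/2}\Theta_f$ locally uniformly in $(X,Y)$ as $\beta_b,\beta_c\to0$. If $f(-k)=\overline{f(k)}$, then $\Psi_\beta$ is real, and each sign change of $\Theta_f$ persists for sufficiently small $\beta_b,\beta_c$.*

For example, take the packet (4) and any box $|X|\le\delta$, $Y_1\le Y\le Y_2$. For small $\beta_b,\beta_c>0$, the function $\Psi_\beta$ is negative on the left side of the box and positive on the right side. Every path across the box therefore meets a zero. By Theorem 3, however, these zeros contain no arc of any slice $X=X_0$.

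## V. Summary and Discussion

We have analyzed the annihilation-to-nothing scenario in Ashtekar–Barbero variables by separating three conditions. The results are as follows.

| Condition | Undeformed theory | With a minimal length |
|---|---|---|
| (A) Symmetric annihilation | Realized for every $a$ | Impossible for all nonzero states |
| (B) Vanishing slice | Realized for every $a$ | Impossible for nonzero profiles analytic on $0<\lvert I\rvert<\epsilon$ |
| (C) Node | Realized for every $a$ | Persists for a weak quadratic GUP and $a>1/6$ |

The ordering dependence reported in Ref. [7] comes from a translation of the packet and a power of the area. The suppression reported there is real in the exact senses (A) and (B), and it holds for all polynomial deformations, however weak. An interpretation that needs only a hypersurface of zeros is not excluded. This is consistent with the plots of Ref. [7], which show a single slice at deformation parameters of order one.

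Two limitations remain. First, we have not removed the analyticity hypothesis from Theorem 3. Our proof shows that a nonzero state satisfying (B), if one exists, must have a profile that fails to be analytic at a sequence of points tending to $I=0$.

Second, our statements concern the continuous triad wave function (10) used in Refs. [7,10]. A self-adjoint extension of the triad operators would select a lattice of eigenvalues, and vanishing on that lattice is a different condition. We make no claim that a node by itself resolves the singularity. That question requires a physical inner product and an analysis of curvature observables.
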